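# Compactification independence of the irregular Hodge filtration via Serre duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang proved that the irregular Hodge filtration of a Landau–Ginzburg model on a smooth Deligne–Mumford stack does not depend on the compactification. We give a short proof of this theorem in full generality. It uses no weak factorization, no Kontsevich complexes, and no computation on blowups or root stacks. We write each step of the filtration as a kernel, which makes it visibly compatible with pullback. Serre duality then shows that the filtration can be read off on a smooth projective cover. The method also removes the quasi-projectivity hypothesis from Wang's $E_1$-degeneration theorem.

## 1. Introduction

### 1.1. The theorem

All stacks are separated Deligne–Mumford stacks of finite type over $\mathbb C$, and sheaves are taken on the étale site. Let $U$ be a smooth stack and $w$ a regular function on $U$. Put
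$$H^k(U,w)=\mathbb H^k\big(U,(\Omega_U^\bullet,\nabla)\big),\qquad \nabla=d+dw\wedge .$$

A *compactification* of $(U,w)$ means an NC rational stack compactification in the sense of [W1, Definition 2.3]. This is a smooth proper stack $X$, containing $U$ as a dense open substack, with two properties.

* The reduced complement $D=X\setminus U$ is a normal crossing divisor, that is, étale locally a union of coordinate hyperplanes.
* Let $Z$ and $P$ be the zero and pole divisors of the rational function $w$, both taken to be $0$ on components where $w\equiv0$. Then, near $|P|$, the divisor $Z$ is empty or smooth, and $Z+D$ is a reduced normal crossing divisor.

We do not assume that $w$ extends to a morphism $X\to\mathbb P^1$, that $D$ has smooth components, or that the coarse space of $X$ is projective.

For $\lambda\in\mathbb R$, Yu's complex $\mathcal F^\lambda_X$ has differential $\nabla$ and degree-$a$ term
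$$\Omega^a_X(\log D)\big(\lfloor (a-\lambda)P\rfloor\big)\quad\text{if } a\ge\lambda,\qquad\qquad 0\quad\text{if } a<\lambda .$$
Let $F^\lambda_XH^k(U,w)$ be the image of the restriction map $\mathbb H^k(X,\mathcal F_X^\lambda)\to H^k(U,w)$.

**Theorem A** (Wang [W1, Theorem 1.1]). *For any two compactifications $X_1,X_2$ of $(U,w)$, and all $k$ and $\lambda$,*
$$F^\lambda_{X_1}H^k(U,w)=F^\lambda_{X_2}H^k(U,w)$$
*as subspaces of $H^k(U,w)$.*

The connected components of a compactification correspond to those of $U$. So from now on **$U$ is connected, of dimension $n$**.

### 1.2. Previous work

For quasi-projective varieties, and compactifications on which $w$ is a morphism, Theorem A is due to Yu [Y, Theorem 1.7]. His proof combines weak factorization with a computation on blowups. Chen and Yu [CY, §2.3] allowed $w$ to be rational, using Kontsevich complexes and further blowups. For varieties there is also an approach through filtered $\mathcal D$-modules and Hodge modules [ESY, SY].

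The only earlier proof for stacks that I know is Wang's. It has five parts:

1. comparison maps built from Kontsevich lattices;
2. computations for root stacks and for boundary blowups;
3. a toroidal strictification of the boundary;
4. an algorithm resolving the indeterminacy of $w$;
5. the stacky weak factorization theorem of Bergh and Rydh [BR].

### 1.3. What is new

Our proof uses none of these five parts. It also does not use the case of varieties, or any degeneration theorem.

Call $\pi\colon Y\to X$ a *projective cover* of a compactification $X$ if:

* $Y$ is a smooth connected projective variety of dimension $n$, and $\pi$ is surjective;
* the complement $D_Y$ of $V=\pi^{-1}(U)$ is a normal crossing divisor;
* $w_Y=w\circ\pi$ extends to a morphism $Y\to\mathbb P^1$.

Then $Y$ is a compactification of $(V,w_Y)$. We write $P_Y$ for its pole divisor. The map $\pi$ need not be finite or flat.

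**Theorem B.** *Let $\pi\colon Y\to X$ be a projective cover and let $\xi\in H^k(U,w)$. Then*
$$\xi\in F^\lambda_XH^k(U,w)\iff \pi^*\xi\in F^\lambda_YH^k(V,w_Y).$$

Theorem A follows because two compactifications have a common projective cover (Lemma 4).

The key observation concerns pullback. When $w$ is only rational, one has $\pi^*P\ge P_Y$, and the inequality can be strict. So pullback need not preserve Yu's complex, whose twists are nonnegative multiples of $P$. This is why [W1, §3.3] passes to Kontsevich lattices. However, Yu's formula also makes sense in degrees $a<\lambda$. These omitted terms form a quotient complex, and $F^\lambda$ is the kernel of the map to its cohomology. Their twists are *negative* multiples of $P$, so pullback does preserve them. The same remark applies to the Serre dual complexes, and this gives the reverse implication in Theorem B.

Several ingredients are borrowed. The untruncated complexes and Lemma 1 come from [Y, Proposition 1.3, Corollary 1.4] and [CY, §2.2]; we include the proof. The pairing in §4 is the one that Yu constructs for varieties in [Y, §2], following Deligne. Proving injectivity of pullback by duality is a classical device; see [We]. Finite flat projective covers are used in [W2] to prove degeneration. The new points are the use of the quotient complexes, and the resulting proof of Theorems B and A.

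### 1.4. Standard facts used

Besides the formal properties of hypercohomology and cup products, we use Hironaka's resolution of singularities for varieties [H] and the three facts below. None of the three involves a boundary divisor or a function $w$. In them, $X$ is a smooth proper connected stack of dimension $n$, and $H^*_{\rm dR}(X)=\mathbb H^*(X,(\Omega_X^\bullet,d))$.

**(C) Chow's lemma** [DM, Theorem 4.12], [LM, Corollaire 16.6.1]. There is a proper, surjective, generically finite morphism from a projective scheme to $X$.

**(S) Serre duality** [N, §2], [BS, Appendix B], [L]. For a vector bundle $E$ on $X$, the spaces $H^q(X,E)$ are finite-dimensional and vanish for $q>n$. The space $H^n(X,\Omega^n_X)$ is one-dimensional, and the cup product
$$H^q(X,E)\times H^{n-q}(X,E^\vee\otimes\Omega_X^n)\to H^n(X,\Omega^n_X)$$
is a perfect pairing.

**(T) Top cohomology.** The natural map $H^n(X,\Omega_X^n)\to H^{2n}_{\rm dR}(X)$ is an isomorphism. If $\pi\colon Y\to X$ is surjective, with $Y$ a smooth connected projective variety of dimension $n$, then $\pi^*$ is injective on $H^{2n}_{\rm dR}(X)$.

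We recall why (T) holds. Grothendieck's comparison theorem [G], applied to the nerve of an étale atlas, identifies $H^*_{\rm dR}(X)$ functorially with $H^*(X^{\rm an},\mathbb C)$. Since the stabilizers are finite, this is the cohomology of the coarse space $M$, which is a compact irreducible complex space of dimension $n$. Hence $H^{2n}_{\rm dR}(X)$ is one-dimensional, dual to the fundamental class $[M]$. The map $Y\to M$ sends $[Y]$ to a positive multiple of $[M]$, so $\pi^*$ is injective. Finally, $H^n(X,\Omega^n_X)\to H^{2n}_{\rm dR}(X)$ is surjective because $H^q(X,\Omega_X^a)=0$ for $q>n$, and both spaces are one-dimensional.

## 2. The filtration as a kernel

Fix a compactification $X$. We need only one consequence of the condition on $Z$:

$$\text{the section } dw \text{ of the vector bundle } \Omega^1_X(\log D)(P) \text{ has no zero on } |P|. \tag{1}$$

To check this, choose étale coordinates centred at a point $o\in|P|$ such that $D=\{x_1\cdots x_r=0\}$. Write $w=f/x^e$, where $x^e=x_1^{e_1}\cdots x_r^{e_r}$ is an equation of $P$, with $e_1>0$, and $f$ is an equation of $Z$. Then
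$$x^e\,dw=df-f\sum_i e_i\,\frac{dx_i}{x_i}.$$
If $f(o)\neq0$, the coefficient of $dx_1/x_1$ at $o$ is $-e_1f(o)\ne0$. If $f(o)=0$, the hypothesis lets us take $x_{r+1}=f$, and then the coefficient of $dx_{r+1}$ is $1$.

For $\lambda\in\mathbb R$, define two complexes in degrees $0\le a\le n$:
$$
\begin{aligned}
A^a_\lambda&=\Omega^a_X(\log D)\big(\lfloor (a-\lambda)P\rfloor\big), &&\text{with differential } d+dw\wedge,\\
B^a_\lambda&=\Omega^a_X(\log D)\big(\lceil (a-\lambda)P\rceil-D\big), &&\text{with differential } d-dw\wedge .
\end{aligned}
$$
The differentials are well defined because $dw\in\Omega_X^1(\log D)(P)$, and because $d$ preserves $\Omega_X^\bullet(\log D)(E)$ for every integral divisor $E$ supported on $D$. The letter $K$ will stand for either $A$ or $B$.

**Lemma 1.**

(a) *For $\nu\ge\lambda$, the inclusion $K_\nu\subset K_\lambda$ is a quasi-isomorphism.*

(b) *Restriction to $U$ gives an isomorphism $\mathbb H^k(X,A_\lambda)\cong H^k(U,w)$.*

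*Proof.* (a) We may assume $\nu\le\lambda+1$. Then $d(K^a_\lambda)\subset K^{a+1}_{\lambda+1}\subset K_\nu^{a+1}$. So $K_\lambda/K_\nu$ is the Koszul complex
$$\Big(\textstyle\bigwedge^\bullet\big(\Omega^1_X(\log D)(P)\big)\otimes (K^0_\lambda/K^0_\nu),\ \pm dw\wedge\Big),$$
which is supported on $|P|$. By (1), near each point of $|P|$ the section $dw$ is a member of a basis of $\Omega^1_X(\log D)(P)$. Contraction with the corresponding dual basis vector is, up to sign, a contracting homotopy.

(b) By (a), the inclusion of $A_\lambda$ in $\bigcup_\nu A_\nu=\Omega_X^\bullet(\log D)(*P)$ is a quasi-isomorphism. Put $X'=X\setminus|P|$. The inclusions $U\subset X'\subset X$ are affine morphisms. It therefore suffices to show that
$$(\Omega^\bullet_{X'}(\log D),\nabla)\subset(\Omega^\bullet_{X'}(*D),\nabla)$$
is a quasi-isomorphism. Since $w$ is regular on $X'$, the usual argument [D, II.3] applies, as follows.

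Work on an étale chart. Let $E$ be an effective divisor supported on $D$, with multiplicity $m\geq1$ along a branch $D_i=\{x_i=0\}$. Let $\iota$ be contraction with $v=x_i\,\partial/\partial x_i$. On the quotient
$$\Omega^\bullet(\log D)(E)\big/\Omega^\bullet(\log D)(E-D_i),$$
the operator $\nabla\iota+\iota\nabla=\mathrm{Lie}_v+v(w)$ is multiplication by $-m$. So this quotient is acyclic. Now use induction on $E$ and take the union over all $E$. ∎

By (a), the inclusions identify the spaces $\mathbb H^k(X,K_\lambda)$ for all $\lambda$. Call the common space $H^k_K(X)$. By (b), $H_A^k(X)=H^k(U,w)$.

Let $A^+_\lambda\subset A_\lambda$ be the subcomplex of terms of degree $a\ge\lambda$. Let $B_\lambda^+\subset B_\lambda$ be the subcomplex of terms of degree $a>\lambda$. In both cases the quotient $K^-_\lambda=K_\lambda/K_\lambda^+$ is concentrated in degrees $a\le\lambda$. The long exact sequence gives
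$$F^\lambda H^k_K(X):=\operatorname{im}\big(\mathbb H^k(X,K^+_\lambda)\to H^k_K(X)\big)=\ker\big(H^k_K(X)\to\mathbb H^k(X,K^-_\lambda)\big).\tag{2}$$
Since $A_\lambda^+=\mathcal F_X^\lambda$, we have $F^\lambda H_A^k(X)=F^\lambda_XH^k(U,w)$.

## 3. Pullback

Let $\pi\colon Y\to X$ be a projective cover. The constructions of §2 apply to both $X$ and $Y$, and we distinguish them by subscripts.

**Lemma 2.** *Pullback of forms maps $K^a_{\lambda,X}$ into $\pi_*K^a_{\lambda,Y}$ whenever $a\le\lambda$. It induces a map $\pi^*\colon H^k_K(X)\to H^k_K(Y)$, and for every $\lambda$,*
$$\pi^*F^\lambda H^k_K(X)\subset F^\lambda H^k_K(Y).$$
*For $K=A$, this map is the usual pullback $H^k(U,w)\to H^k(V,w_Y)$.*

*Proof.* The divisor $\pi^*D$ has support $D_Y$. So logarithmic forms pull back to logarithmic forms, and $\pi^*D\ge D_Y$. Also $\pi^*P\ge P_Y$, because $w_Y$ is a section of $\mathcal O_Y(\pi^*P)$.

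Put $c=a-\lambda\le0$, and choose $\varepsilon>0$ with $\lceil cP\rceil-D\le cP-\varepsilon D$. Since $c\le 0$,
$$\pi^*\lfloor cP\rfloor\le c\,\pi^*P\le cP_Y,\qquad\quad \pi^*\big(\lceil cP\rceil-D\big)\le cP_Y-\varepsilon D_Y .$$
The left-hand sides are integral divisors. They are therefore at most $\lfloor cP_Y\rfloor$ and $\lceil cP_Y\rceil-D_Y$, respectively. This proves the first assertion.

Pullback commutes with the twisted differentials. For $\nu\ge n$ it is defined on the whole complex $K_{\nu,X}$. This gives a map $\pi^*$ on $H^k_K(X)$ that does not depend on $\nu$. For $K=A$, restricting to $U$ and $V$ shows that it is the usual pullback.

Pullback is also defined on $K^-_{\lambda,X}$, which is concentrated in degrees $a\le\lambda$. For $\nu\ge\max(n,\lambda)$ we obtain a commutative square of complexes
$$
\begin{array}{ccc}
K_{\nu,X}&\longrightarrow&K^-_{\lambda,X}\\
\downarrow&&\downarrow\\
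\pi_*K_{\nu,Y}&\longrightarrow&\pi_*K^-_{\lambda,Y}.
\end{array}
$$
By the kernel description in (2), $\pi^*$ preserves $F^\lambda$. ∎

## 4. Duality

Let $\lambda+\mu=n$. For integers $a,b$ we have
$$\lfloor(a-\lambda)P\rfloor+\lceil(b-\mu)P\rceil=(a+b-n)P .$$
Hence, for $a+b\le n$, the wedge product maps $A^a_\lambda\otimes B^b_\mu$ into $\Omega_X^{a+b}(\log D)(-D)\subset\Omega_X^{a+b}$. For $a+b=n$ it is a perfect pairing of vector bundles with values in $\Omega_X^n(\log D)(-D)=\Omega^n_X$. For $a+b>n$ it is zero.

The terms $\pm dw$ cancel in the Leibniz rule, so the wedge product is a map of complexes
$$A_\lambda\otimes_{\mathbb C}B_\mu\longrightarrow(\Omega^\bullet_X,d).\tag{3}$$
It induces a pairing
$$\langle\ ,\ \rangle\colon H^k_A(X)\times H^{2n-k}_B(X)\to H^{2n}_{\rm dR}(X).$$
By Lemma 1(a), this pairing can be computed on $A_\nu\otimes B_\nu$ for any large $\nu$. So it does not depend on $\lambda$. Since pullback is defined on these complexes and commutes with wedge products, every projective cover satisfies
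$$\langle\pi^*\xi,\pi^*\eta\rangle=\pi^*\langle\xi,\eta\rangle .\tag{4}$$

The complex $A^+_\lambda\otimes B^+_\mu$ is concentrated in degrees $>n$, so (3) vanishes on it. By the image description in (2),
$$\big\langle F^\lambda H^k_A(X),\,F^\mu H^{2n-k}_B(X)\big\rangle=0.\tag{5}$$
For the same reason, (3) induces maps of complexes $A_\lambda^-\otimes B_\mu^+\to\Omega_X^\bullet$ and $A_\lambda^+\otimes B_\mu^-\to\Omega_X^\bullet$.

**Lemma 3.** *For $\lambda+\mu=n$, the two resulting pairings*
$$\mathbb H^k(X,A^\mp_\lambda)\times\mathbb H^{2n-k}(X,B^\pm_\mu)\to H^{2n}_{\rm dR}(X)\cong\mathbb C$$
*are perfect.*

*Proof.* For an interval $I\subset\{0,\dots,n\}$, let $A^I$ be the subquotient complex of $A_\lambda$ formed by the terms with degree in $I$. Let $B^{n-I}$ be the subquotient complex of $B_\mu$ formed by the terms with degree in $n-I$. Products of total degree $>n$ vanish, so (3) induces a map of complexes $A^I\otimes B^{n-I}\to\Omega_X^\bullet$. We show by induction on $|I|$ that
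$$\mathbb H^k(X,A^I)\to\mathbb H^{2n-k}(X,B^{n-I})^\vee\tag{6}$$
is an isomorphism for all $k$. The lemma consists of the cases $I=\{a<\lambda\}$ and $I=\{a\ge\lambda\}$.

The empty case is trivial. If $I=\{a\}$, the pairing is, up to sign,
$$H^{k-a}(X,A_\lambda^a)\times H^{n-k+a}(X,B_\mu^{n-a})\to H^n(X,\Omega_X^n)\to H^{2n}_{\rm dR}(X).$$
This is perfect by (S) and (T).

Otherwise split $I$ into a nonempty lower part $I'$ and a nonempty upper part $I''$. There are exact sequences
$$0\to A^{I''}\to A^I\to A^{I'}\to0,\qquad 0\to B^{n-I'}\to B^{n-I}\to B^{n-I''}\to0,$$
and the two subcomplexes pair to zero. So the maps (6) send the long exact sequence of the first to the dual of the long exact sequence of the second, with squares commuting up to sign. The five lemma completes the induction. ∎

## 5. Proofs of Theorems B and A

**Proof of Theorem B.** The implication $\Rightarrow$ is Lemma 2 for $K=A$.

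Conversely, suppose that $\pi^*\xi\in F^\lambda H^k_A(Y)$. Put $\mu=n-\lambda$, and let $\eta\in F^\mu H_B^{2n-k}(X)$. By Lemma 2 for $K=B$, we have $\pi^*\eta\in F^\mu H^{2n-k}_B(Y)$. By (4), and by (5) applied on $Y$,
$$\pi^*\langle\xi,\eta\rangle=\langle\pi^*\xi,\pi^*\eta\rangle=0 .$$
So $\langle\xi,\eta\rangle=0$ by (T).

Since $\eta$ was arbitrary, the image of $\xi$ in $\mathbb H^k(X,A_\lambda^-)$ is orthogonal to all of $\mathbb H^{2n-k}(X,B^+_\mu)$. By Lemma 3 this image is zero. By (2), $\xi\in F^\lambda H^k_A(X)$. ∎

**Lemma 4.** *Let $X_1,X_2$ be compactifications of $(U,w)$. There are projective covers $\pi_i\colon Y\to X_i$, with the same source, such that $\pi_1^{-1}(U)=\pi_2^{-1}(U)=V$ and the two morphisms $\pi_i|_V\colon V\to U$ are isomorphic.*

*Proof.* By (C), choose proper, surjective, generically finite maps $S_i\to X_i$ with $S_i$ projective schemes. Let $S_i^\circ\subset S_i$ be the preimage of $U$, and put
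$$W=S_1^\circ\times_US_2^\circ .$$
The diagonal of $U$ is finite, so $W$ is finite over $S_1^\circ\times S_2^\circ$. Hence $W$ is a quasi-projective scheme. It is proper, surjective and generically finite over $U$.

Let $V$ be a quasi-projective resolution of an irreducible component of $W$ that dominates $U$. Then $\dim V=n$, and $q\colon V\to U$ is proper and surjective.

The two projections and $w\circ q$ define a morphism $V\to S_1\times S_2\times\mathbb P^1$. Take the closure of its graph in $\overline V\times S_1\times S_2\times\mathbb P^1$, where $\overline V$ is any projective closure of $V$. By Hironaka's theorem, we can resolve this closure and its boundary without changing $V$. We obtain a smooth projective variety $Y\supset V$ with normal crossing boundary, together with morphisms to $S_1$, $S_2$ and $\mathbb P^1$.

Let $\pi_i$ be the composite $Y\to S_i\to X_i$. By the definition of $W$, both $\pi_i|_V$ are isomorphic to $q$. Each $\pi_i$ is proper and dominant, hence surjective. The dense open immersion $V\subset\pi_i^{-1}(U)$ is proper, because $V$ is proper over $U$. So it is an equality. ∎

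**Proof of Theorem A.** Take $Y$ and $q\colon V\to U$ as in Lemma 4. Isomorphic morphisms induce the same map on twisted de Rham cohomology. So Theorem B gives, for $i=1,2$,
$$F^\lambda_{X_i}H^k(U,w)=(q^*)^{-1}\big(F^\lambda_YH^k(V,w\circ q)\big).$$
The right-hand side does not depend on $i$. ∎

As in [W1], applying Theorem A to each component of the inertia stack of $U$ shows that the orbifold irregular Hodge filtration, and the orbifold irregular Hodge numbers, do not depend on the compactifications of the sectors.

## 6. A by-product: degeneration without quasi-projectivity

This section is not needed for Theorem A. Esnault, Sabbah and Yu proved the following [ESY, Theorem 1.2.2]: if a compactification $Y$ of $(V,w_Y)$ is a projective variety on which $w_Y$ is a morphism to $\mathbb P^1$, then $\mathbb H^k(Y,\mathcal F_Y^\lambda)\to H^k(V,w_Y)$ is injective for all $k$ and $\lambda$. Wang [W2] extended this degeneration theorem to stacks $U$ with quasi-projective coarse space. That hypothesis is unnecessary.

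**Corollary C.** *For every compactification $X$ of $(U,w)$, and all $k$ and $\lambda$, the map $\mathbb H^k(X,\mathcal F^\lambda_X)\to H^k(U,w)$ is injective.*

*Proof.* We must show that the connecting map $\delta\colon\mathbb H^{k-1}(X,A_\lambda^-)\to\mathbb H^k(X,A^+_\lambda)$ is zero. Put $p=\lceil\lambda\rceil$ and $\mu=n-\lambda$. Up to sign, $\delta$ is induced by the chain map $A_\lambda^-\to A_\lambda^+[1]$ that is $\nabla$ in degree $p-1$ and zero elsewhere.

For $x\in\mathbb H^{k-1}(X,A_\lambda^-)$ and $y\in\mathbb H^{2n-k}(X,B^-_\mu)$, the pairing $(x,y)\mapsto\langle\delta x,y\rangle$ is therefore induced, up to sign, by the composite
$$A^-_\lambda\otimes B^-_\mu\to A_\lambda^+[1]\otimes B_\mu^-\to\Omega_X^\bullet[1].$$
This composite sends $\alpha\otimes\beta$ to $\nabla\alpha\wedge\beta$ if $\deg\alpha=p-1$, and to $0$ otherwise.

Choose a projective cover $\pi\colon Y\to X$, using Lemma 4 with $X_1=X_2=X$. By Lemma 2, pullback is defined on $A_\lambda^-$ and on $B_\mu^-$, and it commutes with the formula just given. Hence
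$$\pi^*\langle\delta x,y\rangle=\langle\delta\pi^*x,\pi^*y\rangle=0,$$
because $\delta=0$ on $Y$ by [ESY]. By (T), $\langle\delta x,y\rangle=0$ for all $y$. By Lemma 3, $\delta x=0$. ∎

Together with Theorem A, this shows that the groups $\mathbb H^k(X,\mathcal F_X^\lambda)$ themselves are canonically independent of $X$.
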